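\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ao}{\mathring{A}}
\newcommand{\ao}{\mathring{\alpha}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Mean curvature flow under pinching of optimal order]{Mean Curvature Flow in Space Forms under Pinching of Optimal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a convergence theorem for the mean curvature flow of arbitrary codimension in space forms. In the normal directions orthogonal to the mean curvature vector, it allows the squared norm of the second fundamental form to be larger than in the classical quadratic pinching theorems by a factor of order $n$. This order is optimal. As consequences, the convergence conjecture of Liu, Xu, Ye and Zhao in spheres and that of Xu and Gu under Ricci pinching both hold up to an absolute constant. The main tool is an estimate for Perelman's $\mathcal F$-functional along the mean curvature flow.
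\end{abstract}
\maketitle

\section{Introduction}

Let $\FF^{n+d}(c)$ be the complete simply connected space form of curvature $c$, and let $F:M^n\to\FF^{n+d}(c)$ be a smooth immersion of a closed connected manifold of dimension $n\geq3$. We write $A$ for the second fundamental form, $H=\tr A$ for the mean curvature vector and $\Ao$ for the traceless part of $A$. The mean curvature flow starting from $F$ is the maximal smooth solution $F_t$, $t\in[0,T)$, of
\begin{equation}
\frac{\partial}{\partial t}F_t=H,\qquad F_0=F.
\end{equation}
This paper asks how far from umbilical $F$ may be if $M_t=F_t(M)$ is still to become round.

The first convergence theorems were obtained by Huisken \cite{H1,H2,H3} for hypersurfaces. In arbitrary codimension, the results of Andrews--Baker \cite{AB} for $c=0$, Baker \cite{Baker} for $c>0$ and Liu--Xu--Ye--Zhao \cite{LXYZ1} for $c<0$ combine as follows.

\begin{thmA}[{\cite[Theorem 1.4]{LXYZ1}}]
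Suppose that $|H|^2+n^2c>0$ and
\[
|A|^2\leq\begin{cases}\frac49|H|^2+\frac1{12}(17-{\rm sgn}(c))c,&n=3,\\[2pt] \frac1{n-1}|H|^2+2c,&n\geq4.\end{cases}
\]
Then $M_t$ shrinks to a round point in finite time, unless $c>0$ and $M_t$ tends to a totally geodesic sphere as $t\to\infty$.
\end{thmA}

Two conjectures predict the same conclusion under much weaker hypotheses. For $c>0$, Liu, Xu, Ye and Zhao \cite{LXYZ2} conjectured that it is enough to assume
\begin{equation}\label{conj1}
|A|^2<\alpha:=nc+\frac{n}{2(n-1)}|H|^2-\frac{n-2}{2(n-1)}\sqrt{|H|^4+4(n-1)c|H|^2}.
\end{equation}
This is the optimal condition in the topological sphere theorem of Shiohama--Xu \cite{SX}. For any $c$, Xu and Gu \cite[Conjecture C]{XG} conjectured that it is enough to assume
\begin{equation}\label{conj2}
{\rm Ric}>(n-2)\Big(c+\frac{|H|^2}{n^2}\Big)>0.
\end{equation}
Lei and Xu proved the hyperbolic analogue of the first conjecture for $n\geq6$ \cite{LX1}. In the sphere they proved convergence under a pinching function which equals $\alpha$ once $|H|^2$ exceeds a quantity of order $n^{3/2}c$ \cite{LX2}. At $H=0$, however, their function is at most $2\sqrt{n-1}\,c$, whereas $\alpha=nc$. More recently, Chow \cite{Chow} and Nguyen--Vogiatzi \cite{NV} found tensorial conditions which extend Theorem A in Euclidean space.

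To state our result, we set
\[
\rho=\frac{|H|^2}{n}+nc,\qquad \Ao^H=\la\Ao,H\ra .
\]

\begin{thrm}\label{main}
There is a constant $\theta\in(0,1)$, independent of $n$, $d$ and $c$, with the following property. Let $F:M^n\to\FF^{n+d}(c)$, $n\geq3$, be a closed submanifold with $\rho>0$. Suppose that for some constant $\delta\in(0,1)$,
\begin{equation}\label{pinch}
|\Ao^H|\leq(1-\delta)\sqrt{\frac n{n-1}}\,\rho,\qquad
|\Ao|^2+\frac{|\Ao^H|^2}{n\rho}\leq\theta\delta^2\rho .
\end{equation}
Then $M_t$ shrinks to a round point in finite time, unless $c>0$ and $M_t$ tends to a totally geodesic sphere as $t\to\infty$. In particular, $M$ is diffeomorphic to the standard $n$-sphere.
\end{thrm}

When $c=0$ and $n\geq4$, Theorem A requires $|\Ao|^2\leq\frac{|H|^2}{n(n-1)}$. Theorem \ref{main} imposes a bound of this size only on the component of $\Ao$ along $H$. The squared norm of the other components may be of order $|H|^2/n$. The term $|\Ao^H|^2/(n\rho)$ plays a minor role: it is at most $\rho/(n-1)$ by the first inequality, and at most $|\Ao|^2$ if $c\geq0$.

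It follows that both conjectures are true up to an absolute constant. Put $\ao=\alpha-|H|^2/n$, so that \eqref{conj1} reads $|\Ao|^2<\ao$.

\begin{cor}\label{cor1}
Let $c>0$. The conclusion of Theorem \ref{main} holds if, for some $\delta\in(0,1)$,
\begin{equation}\label{pinch-sphere}
|\Ao|^2\leq\min\Big\{(1-\delta)^2\ao,\ \tfrac12\theta\delta^2\rho\Big\}.
\end{equation}
In particular, it holds if $|\Ao|^2\leq\frac\theta8\,\ao$. If $n\geq6/(\theta\delta^2)$, the minimum in \eqref{pinch-sphere} equals $(1-\delta)^2\ao$ wherever $|H|^2\geq6nc/(\theta\delta^2)$.
\end{cor}

Thus the admissible size of $|A|^2$ at $H=0$ rises from order $\sqrt n\,c$ to the optimal order $nc$. In high dimensions the bound is asymptotically sharp as soon as $|H|^2$ is large compared with $nc$.

\begin{cor}\label{cor2}
For every $c$, the conclusion of Theorem \ref{main} holds if
\[
{\rm Ric}\geq\Big(n-1-\frac\theta8\Big)\Big(c+\frac{|H|^2}{n^2}\Big)>0.
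\]
\end{cor}

Condition \eqref{conj2} has $1$ in place of $\theta/8$. For $c\geq0$, taking traces and applying Theorem A gives only a number of order $1/n$.

\begin{remark}
Neither inequality in \eqref{pinch} can be improved in its dependence on $n$. On $S^{n-1}(r)\times S^1(1)\subset\mathbb R^{n+2}$ we have $|\Ao^H|/\rho\to\sqrt{n/(n-1)}$ and $|\Ao|^2/\rho\to1/(n-1)$ as $r\to0$. So for large $n$ the factor $1-\delta$ cannot be replaced by a number greater than $1$. A Clifford minimal hypersurface of a geodesic sphere in $\FF^{n+2}(c)$ has $\Ao^H=0$ and $|\Ao|^2=\rho$. So $\theta\delta^2$ cannot be replaced by $1$.
\end{remark}

\begin{remark}
Roll up the unit sphere by the map
\[
(x_0,\dots,x_n)\mapsto(\kappa^{-1}\cos\kappa x_0,\ \kappa^{-1}\sin\kappa x_0,\ x_1,\dots,x_n)\in\mathbb R^{n+2}.
\]
Then $|\Ao|^2\leq\kappa^2$, $|\Ao^H|\leq\kappa^2$ and $\rho\geq n$, so Theorem \ref{main} applies with $\delta=1/2$ if $\kappa^2\leq\theta n/8$. The convergence theorems of \cite{AB,Chow,NV} all require $\kappa$ to be bounded independently of $n$.
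\end{remark}

\begin{remark}
We do not prove the conjectures with their exact constants. The constant $\theta$ given by the proof is small, and we have not tried to compute it. Hence Theorem \ref{main} gives new information in high dimensions, and it does not contain the results quoted above.
\end{remark}

The main difficulty is the term $\la\nabla\Ao,\nabla H\ra$ in the evolution of $\Ao^H$. The pointwise bound $|\nabla H|^2\leq2n|\nabla\Ao|^2$ is too weak for our purpose by a factor of order $n$, and we do not claim that \eqref{pinch} is preserved. We recover this factor on average, with respect to solutions of the conjugate heat equation. In Section 4 we adapt Perelman's inequality $\mathcal F\leq n/(2\tau)$ for the Ricci flow \cite[\S1]{P} to bound the average of $\rho$ with a relative error $O(1/n)$. In Section 5 we show that this leaves so little room for $H$ to fluctuate that $\Ao^H$ is controlled wherever the curvature is large. Conjugate heat measures are a standard tool in Ricci flow, see for example \cite{HN}. The splitting of $\Ao$ along $H$ is taken from \cite{AB}, and the decay of the transverse part is in the spirit of Naff's planarity estimate \cite{Naff}.

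\section{Basic equations}

The letter $C$ denotes positive absolute constants, which may change from line to line. \emph{They never depend on $n$, $d$, $c$ or the flow.} We put $\Box=\nabla_{\partial_t}-\Delta$, using the metric connections of \cite{AB} on the spatial tangent bundle and the normal bundle. On functions, $\Box=\partial_t-\Delta$.

Let $A_\beta$ and $H_\beta$, $1\leq\beta\leq d$, be the components of $A$ and $H$ in an orthonormal normal frame, and let $A^H=\la A,H\ra$. By \cite{AB,Baker}, the metric satisfies $\partial_tg=-2A^H$, and
\begin{align*}
\Box H_\beta&=\sum_\gamma\la A_\beta,A_\gamma\ra H_\gamma+ncH_\beta,\\
\Box\Ao_\beta&=\sum_\gamma\la A_\beta,A_\gamma\ra\Ao_\gamma+\sum_\gamma[\Ao_\gamma,[\Ao_\gamma,\Ao_\beta]]-nc\Ao_\beta .
\end{align*}
Since $\la A_\beta,A_\gamma\ra=\la\Ao_\beta,\Ao_\gamma\ra+H_\beta H_\gamma/n$, it follows that
\begin{align}
\Box\rho&=2\rho(\rho-nc)+\tfrac2n|\Ao^H|^2-\tfrac2n|\nabla H|^2,\label{e-rho0}\\
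\Box|\Ao|^2&=-2|\nabla\Ao|^2+\tfrac2n|\Ao^H|^2+2R_0-2nc|\Ao|^2,\label{e-A}\\
\Box\Ao^H&=2(\rho-nc)\Ao^H+\sum_\beta\Big(2\la\Ao^H,\Ao_\beta\ra\Ao_\beta+[\Ao_\beta,[\Ao_\beta,\Ao^H]]\Big)\label{e-AH}\\
&\quad-2\sum_k\la\nabla_k\Ao,\nabla_kH\ra,\nonumber
\end{align}
where $R_0=\sum_{\beta,\gamma}\big(\la\Ao_\beta,\Ao_\gamma\ra^2+|[\Ao_\beta,\Ao_\gamma]|^2\big)$.

Where $\rho>0$, we normalize so that $n$ disappears from the estimates:
\begin{gather*}
\varphi=\frac{|\Ao|^2}{\rho},\qquad B=\frac{\Ao^H}{\sqrt n\,\rho},\qquad \ell=\nabla\log\rho,\\
G=\frac{|\nabla\Ao|^2}{\rho},\qquad N=\frac{|\nabla H|^2}{n\rho},\qquad \Gamma=|\nabla B|^2,\qquad D=G+\Gamma .
\end{gather*}
Then \eqref{e-rho0} becomes
\begin{equation}\label{e-rho}
\Box\rho=2\rho\big(\rho(1+|B|^2)-nc-N\big).
\end{equation}
We also set
\[
m=\frac{\rho}{\rho+n\max\{-c,0\}}\in(0,1],\qquad \psi=\varphi-m|B|^2 .
\]
At a given point, choose the normal frame so that $H_\beta=0$ for $\beta>1$. Write $\varphi=\varphi_1+\varphi_2$ with $\varphi_1=|\Ao_1|^2/\rho$. Then
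\begin{equation}\label{B-phi}
|B|^2=\Big(1-\frac{nc}\rho\Big)\varphi_1 .
\end{equation}
If $c\geq0$, then $|B|^2\leq\varphi_1$ and $\psi=\varphi_2+\varphi_1-|B|^2$. If $c<0$, then $\varphi_1\leq|B|^2$ and $\psi=\varphi_2$. In both cases
\begin{equation}\label{psi}
0\leq\varphi_2\leq\psi,\qquad \varphi_1-|B|^2\leq\psi .
\end{equation}

\begin{lem}\label{basic}
Wherever $\rho>0$, $\varphi\leq1$ and $|B|\leq1/6$, we have
\begin{gather}
N\leq2G,\qquad |\ell|^2\leq C(\Gamma+\varphi N),\label{codazzi}\\
\Box\varphi\leq2\la\ell,\nabla\varphi\ra-2G+2\varphi N+2(1-m)\rho|B|^2-(2-C\varphi)\rho\psi,\label{e-phi}\\
\la B,\Box B\ra\leq C|B|\big(\Gamma+\sqrt{GN}+\rho\psi|B|\big).\label{e-B}
\end{gather}
\end{lem}

\begin{proof}
A totally symmetric $3$-tensor $S$ satisfies $|S|^2\geq\frac3{n+2}|\tr S|^2$ (see \cite{H1,AB}). Hence
\[
|\tr S|^2\leq2n\sum_{i,j,k}\Big(S_{kij}-\frac1n(\tr S)_kg_{ij}\Big)^2 .
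\]
By the Codazzi equation this applies to each normal component of $\nabla A$. Thus $|\nabla H|^2\leq2n|\nabla\Ao|^2$, that is, $N\leq2G$. It also applies to $S=\la\nabla A,H\ra$, whose trace is $\frac n2\rho\ell$. Since $\la\nabla\Ao,H\ra=\nabla(\sqrt n\rho B)-\la\Ao,\nabla H\ra$, we get
\[
|\ell|\leq2\sqrt2\,\big(\sqrt\Gamma+|B||\ell|+\sqrt{\varphi N}\big).
\]
This proves \eqref{codazzi}.

For any tensor $Y$ we have $\Box(Y/\rho)=\rho^{-1}\Box Y-\rho^{-2}Y\Box\rho+2\nabla_\ell(Y/\rho)$. So \eqref{e-A} and \eqref{e-rho} give
\[
\Box\varphi=2\la\ell,\nabla\varphi\ra-2G+2\varphi N+2\rho\big(|B|^2-\varphi-\varphi|B|^2+\rho^{-2}R_0\big).
\]
The summand of $R_0$ with $\beta=\gamma=1$ equals $|\Ao_1|^4$, and every summand is at most $5|\Ao_\beta|^2|\Ao_\gamma|^2$. By \eqref{psi},
\[
\rho^{-2}R_0-\varphi|B|^2\leq\varphi_1(\varphi_1-|B|^2)+10\varphi\varphi_2\leq11\varphi\psi .
\]
As $|B|^2-\varphi=(1-m)|B|^2-\psi$, we obtain \eqref{e-phi}.

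In the same way, \eqref{e-AH} gives
\begin{align*}
\la B,\Box B\ra={}&2\la B,\nabla_\ell B\ra+2N|B|^2-\frac2{\sqrt n\rho}\sum_k\big\la B,\la\nabla_k\Ao,\nabla_kH\ra\big\ra\\
&+\sum_\beta\big(2\la B,\Ao_\beta\ra^2+|[\Ao_\beta,B]|^2\big)-2\rho|B|^4 .
\end{align*}
The first line is at most $2|B|(|\ell|\sqrt\Gamma+N+\sqrt{GN})$. By \eqref{codazzi}, this is at most $C|B|(\Gamma+\sqrt{GN})$. Since $B$ is a multiple of $\Ao_1$, the second line is at most
\[
2\rho|B|^2(\varphi_1+3\varphi_2-|B|^2)\leq8\rho\psi|B|^2.
\]
This proves \eqref{e-B}.
\end{proof}

\section{A preserved pinching condition}

Consider the function
\[
Q=\psi+2|B|^2=\varphi+(2-m)|B|^2 .
\]
It dominates $\varphi$, $\psi$ and $2|B|^2$. We shall work where $Q\leq\varepsilon_0$. Here $\varepsilon_0\leq1/18$ is a positive absolute constant, which will be decreased finitely many times in the course of the paper. The constants $C$ do not depend on $\varepsilon_0$.

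\begin{lem}\label{preserved}
Let $W=(1-8Q)\rho$. Wherever $\rho>0$ and $Q\leq\varepsilon_0$, we have
\begin{align}
\Box Q&\leq-D-\rho\psi,\label{e-Q}\\
\Box W&\geq\rho^2-2ncW.\label{e-W}
\end{align}
If $\rho>0$ and $Q\leq q$ on $M_0$ for a constant $q<\varepsilon_0$, then the same is true on $M_t$ for all $t\in[0,T)$.
\end{lem}

\begin{proof}
We have $|\nabla\varphi|\leq2\sqrt{\varphi G}+\varphi|\ell|$, $|\nabla|B|^2|\leq2|B|\sqrt\Gamma$ and $|\nabla m|\leq|\ell|$. With \eqref{codazzi}, this gives
\begin{equation}\label{grads}
|\ell|^2\leq CD,\qquad |\nabla\varphi|^2+|\nabla Q|^2\leq CQD .
\end{equation}
If $c<0$, then $m$ is a concave function of $\rho$ with derivative $m(1-m)/\rho$. By \eqref{e-rho},
\[
\Box m\geq2m(1-m)(\rho-nc-N)\geq2(1-m)\rho-N .
\]
The resulting bound also holds if $c\geq0$, since then $m=1$. From Lemma \ref{basic} and \eqref{grads} we now obtain
\begin{align*}
\Box Q&=\Box\varphi+(2-m)\big(2\la B,\Box B\ra-2\Gamma\big)-|B|^2\Box m+2\la\nabla m,\nabla|B|^2\ra\\
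&\leq-(2-C\sqrt Q)D-(2-CQ)\rho\psi .
\end{align*}
Here the two terms $\pm2(1-m)\rho|B|^2$ have cancelled. This gives \eqref{e-Q} for small $\varepsilon_0$.

Next, $\rho/2\leq W\leq\rho$, and
\begin{align*}
\Box W&=(1-8Q)\Box\rho-8\rho\,\Box Q+16\rho\la\ell,\nabla Q\ra\\
&\geq2W(\rho-nc)-2\rho N+(8-C\sqrt Q)\rho D .
\end{align*}
Since $N\leq2D$, this gives \eqref{e-W}.

As long as $\rho>0$ and $Q\leq\varepsilon_0$, the maximum principle yields $Q\leq q$ and $\rho\geq W\geq e^{-2nct}\min_{M_0}W$. The last assertion follows by continuity.
\end{proof}

In Sections 4 and 5 we assume that $\rho>0$ and $Q\leq q$ on $M_0$, where $0<q<\varepsilon_0$.

\section{An integral estimate for the mean curvature}

Fix $t_0\in(0,T)$. Let $d\mu_t$ be the volume element of $M_t$, and let $e^{-f}$ be a smooth positive solution on $M\times[0,t_0]$ of the conjugate heat equation
\[
\partial_te^{-f}=-\Delta e^{-f}+|H|^2e^{-f},\qquad \int e^{-f}d\mu_{t_0}=1 .
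\]
Its value at time $t_0$ can be any smooth positive probability density. Put $d\nu_t=e^{-f}d\mu_t$. Since $\partial_td\mu_t=-|H|^2d\mu_t$, every smooth function $\chi$ satisfies
\begin{equation}\label{dual}
\frac d{dt}\int\chi\,d\nu_t=\int\Box\chi\,d\nu_t .
\end{equation}
In particular, each $\nu_t$ is a probability measure. We set
\[
s(t)=\int_0^te^{-2ncr}dr,\qquad s_0=s(t_0),\qquad u=\frac{e^{-2nct}}{2s_0\rho}.
\]
On a totally umbilical sphere which vanishes at time $t_0$, we would have $u=1-s/s_0$.

\begin{thrm}\label{average}
For all $t\in[0,t_0)$,
\begin{equation}\label{avg}
\int u^{-1}d\nu_t\leq\Big(1+\frac{10}n\Big)\Big(1-\frac{s(t)}{s_0}\Big)^{-1}.
\end{equation}
\end{thrm}

\begin{proof}
By the Gauss equation, the scalar curvature of $M_t$ is $R=(n-1-\varphi)\rho>0$. Consider Perelman's functional and the associated tensor
\[
\mathcal F=\int(R+|\nabla f|^2)\,d\nu_t>0,\qquad S={\rm Ric}+\nabla^2f .
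\]
Integration by parts gives $\int\tr S\,d\nu_t=\mathcal F$.

By \cite[\S1.1]{P}, if a variation $(\dot g,\dot f)$ satisfies $\dot f=\frac12\tr\dot g$, then the first variation of $\mathcal F$ is $-\int\la\dot g,S\ra\,d\nu_t$. In our case $\partial_tg=-2A^H$ and $\partial_tf=-\Delta f+|\nabla f|^2-|H|^2$. As $\mathcal F$ is invariant under diffeomorphisms, we may subtract the Lie derivatives along $\nabla f$. This leaves $\dot g=-2(A^H+\nabla^2f)$ and $\dot f=-\Delta f-|H|^2=\frac12\tr\dot g$. Therefore
\[
\mathcal F'=2\int\la A^H+\nabla^2f,S\ra\,d\nu_t .
\]
The Gauss equation also gives $A^H={\rm Ric}+E-ncg$, where
\[
E=\sum_\beta A_\beta^2+cg=\sum_\beta\Ao_\beta^2+\frac2n\Ao^H+\frac\rho ng .
\]
We have $\tr E>0$, and $|E|\leq\rho\big(\varphi+(2|B|+1)/\sqrt n\big)\leq\rho$ for small $\varepsilon_0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e-F}
\mathcal F'+2nc\mathcal F=2\int\Big|S+\frac E2\Big|^2d\nu_t-\frac12\int|E|^2d\nu_t\geq\frac2n\mathcal F^2-\frac12\int\rho^2d\nu_t .
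\end{equation}

We compensate for the last term by setting $\mathcal G=\mathcal F+\int W\,d\nu_t$. By \eqref{e-W}, \eqref{dual}, \eqref{e-F} and $0<W\leq\rho$,
\[
\mathcal G'+2nc\,\mathcal G\geq\frac2n\mathcal F^2+\frac12\Big(\int W\,d\nu_t\Big)^2\geq\frac2{n+4}\mathcal G^2 .
\]
So the positive function $e^{-2nct}/\mathcal G$ has derivative at most $-\frac2{n+4}s'(t)$. Integrating from $t$ to $t_0$, we find
\[
e^{2nct}\mathcal G(t)\leq\frac{n+4}{2(s_0-s(t))}.
\]
On the other hand, $R+W=(n-\varphi-8Q)\rho\geq(n-1)\rho$, so that $\mathcal G\geq(n-1)\int\rho\,d\nu_t$. Since $\frac{n+4}{n-1}\leq1+\frac{10}n$, the theorem follows.
\end{proof}

\begin{remark}\label{finite}
At $t=0$, \eqref{avg} gives $s(t_0)\min_{M_0}\rho\leq C$ for all $t_0<T$. Hence $T<\infty$ if $c\leq0$.
\end{remark}

\section{Pinching of $\Ao^H$ along the mean curvature flow}

In this section we assume in addition that
\[
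b:=\max_{M_0}|B|\leq\frac1{\sqrt{n-1}} .
\]
We keep the notation of Section 4 and put $v=u^{1/8}$.

\begin{thrm}\label{B-estimate}
There is an absolute constant $C_0$ such that, for all $x\in M$ and $t_0\in(0,T)$,
\begin{equation}\label{B-bound}
|B|(x,t_0)\leq b+C_0\sqrt{\frac qn}\,\big(1+n\,v(x,t_0)\big).
\end{equation}
Here $v(x,t_0)=\big(2s(t_0)e^{2nct_0}\rho(x,t_0)\big)^{-1/8}$.
\end{thrm}

By \eqref{e-rho}, the function $v$ satisfies
\begin{equation}\label{e-v}
\nabla v=-\frac v8\ell,\qquad \Box v=-v\Big(\frac\rho4(1+|B|^2)-\frac N4+\frac9{64}|\ell|^2\Big).
\end{equation}
Theorem \ref{average} and Jensen's inequality give
\begin{equation}\label{jensen}
\int v\,d\nu_0\geq1-\frac{10}n,\qquad \int v^{-1}d\nu_0\leq C.
\end{equation}
Since $\frac14\rho v=\frac18u^{-7/8}s'/s_0$, they also give
\begin{equation}\label{jensen2}
\int_0^{t_0}\!\!\int\frac{\rho v}4\,d\nu_t\,dt\leq\Big(1+\frac{10}n\Big)\int_0^1\frac18r^{-7/8}dr=1+\frac{10}n .
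\end{equation}
The point of the next lemma is that the leading terms of \eqref{jensen2} and of the first inequality in \eqref{jensen} cancel.

\begin{lem}\label{energy}
We have
\[
\int_0^{t_0}\!\!\int v\big(\rho|B|^2+N+\Gamma\big)\,d\nu_t\,dt\leq C\Big(\frac1n+\int v\,d\nu_{t_0}\Big).
\]
\end{lem}

\begin{proof}
Let $K,\Lambda\geq2$ be absolute constants to be chosen. Until they are fixed, the constants $C$ do not depend on them. We take $\varepsilon_0$ small in terms of $K$ and $\Lambda$. Set
\[
Z=(1+KQ)|B|^2,\qquad P=\Gamma+K|B|^2D .
\]
We may assume $KQ\leq1$, so that $|B|^2\leq Z\leq2|B|^2$. By \eqref{e-B},
\[
\Box|B|^2\leq-\Gamma+C|B|\sqrt{GN}+C\rho\psi|B|^2 .
\]
Together with \eqref{e-Q} and \eqref{grads}, this gives
\[
\Box Z\leq-\Gamma-K|B|^2D-(K-C)\rho\psi|B|^2+C|B|\sqrt{GN}+CK|B|\sqrt{\Gamma QD}.
\]
The sum of the last two terms is at most $\frac12K|B|^2D+CN/K+CKQ\Gamma$. So for $K$ large and $K\varepsilon_0$ small,
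\begin{equation}\label{e-Z}
\Box Z\leq-\frac P2+\frac CKN .
\end{equation}
Moreover, \eqref{grads} gives
\begin{equation}\label{grad-Z}
|\nabla Z|^2\leq C\big(|B|^2\Gamma+K^2|B|^4QD\big)\leq CQP .
\end{equation}

Now let $X=v(\Lambda Z-1)$. By \eqref{e-v},
\[
\frac{\Box X}v=(1-\Lambda Z)\Big(\frac\rho4(1+|B|^2)-\frac N4+\frac9{64}|\ell|^2\Big)+\Lambda\Box Z+\frac\Lambda4\la\ell,\nabla Z\ra .
\]
We have $2|B|^2\leq\Lambda Z\leq\frac12$ if $\Lambda\varepsilon_0\leq\frac12$. Hence $(1-\Lambda Z)(1+|B|^2)\leq1-|B|^2$. By \eqref{grad-Z}, the last term above is at most $|\ell|^2+C\Lambda^2QP$. By \eqref{codazzi}, $|\ell|^2\leq C(P+QN)$. Using \eqref{e-Z}, we arrive at
\[
\frac{\Box X}v\leq\frac\rho4(1-|B|^2)-\Big(\frac18-CQ-\frac{C\Lambda}K\Big)N-\Big(\frac\Lambda2-C-C\Lambda^2Q\Big)P .
\]
We first fix $\Lambda$ large, then $K$ large, and then take $\varepsilon_0$ small, so that
\[
\frac v{16}\big(\rho|B|^2+N+\Gamma\big)\leq\frac{\rho v}4-\Box X .
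\]

We integrate this with respect to $d\nu_t\,dt$ and use \eqref{dual}. At time $t_0$ we have $-X\leq v$. At time $0$ we have $X\leq-(1-2\Lambda b^2)v$, where $2\Lambda b^2\leq\Lambda\varepsilon_0\leq\frac12$. By \eqref{jensen} and \eqref{jensen2}, the integral of the right hand side is at most
\[
1+\frac{10}n-(1-2\Lambda b^2)\Big(1-\frac{10}n\Big)+\int v\,d\nu_{t_0}\leq\frac{20}n+2\Lambda b^2+\int v\,d\nu_{t_0}.
\]
Since $b^2\leq2/n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B-estimate}]
For $\eta>0$ let $b_\eta=(|B|^2+\eta)^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{e-B}, there is an absolute constant $C_1\geq1$ such that
\begin{equation}\label{e-beta}
\Box b_\eta\leq\frac{\la B,\Box B\ra}{b_\eta}\leq C_1\big(\Gamma+\sqrt{GN}+\rho\psi|B|\big).
\end{equation}
Set
\[
w=\sqrt{nq}\,v,\qquad \lambda=\frac{8C_1}{1+w}.
\]
As $\lambda$ is a decreasing convex function of $w$, \eqref{e-v} gives
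\[
|\nabla\lambda|\leq\frac\lambda8|\ell|,\qquad \Box\lambda\leq\lambda\Big(\frac\rho2\cdot\frac w{1+w}+|\ell|^2\Big).
\]
Recall that $Q=\psi+2|B|^2$. By \eqref{e-Q} and \eqref{grads}, for small $\varepsilon_0$,
\begin{equation}\label{e-lQ}
\begin{split}
\Box(\lambda Q)&\leq\lambda\Big(-D-\rho\psi+Q|\ell|^2+|\ell||\nabla Q|+\frac{\rho\psi}2+w\rho|B|^2\Big)\\
&\leq-\frac\lambda2(D+\rho\psi)+8C_1w\rho|B|^2 .
\end{split}
\end{equation}

We claim that
\begin{equation}\label{e-sum}
\Box(b_\eta+\lambda Q)\leq Cw\big(\rho|B|^2+N+\Gamma\big).
\end{equation}
At a point where $w\leq1$, we have $\lambda\geq4C_1$. The right hand side of \eqref{e-beta} is at most $2C_1(D+\rho\psi)$, so it is absorbed by \eqref{e-lQ}. At a point where $w>1$, we have $\lambda\geq1/w$. By Young's inequality and $\psi\leq1$, the right hand side of \eqref{e-beta} is at most
\[
\frac{G+\rho\psi}{2w}+C_1w\Gamma+\frac{C_1^2}2w\big(N+\rho|B|^2\big),
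\]
and the first term is absorbed by \eqref{e-lQ}. This proves \eqref{e-sum}.

We integrate \eqref{e-sum}, apply Lemma \ref{energy} and let $\eta\to0$. This yields
\[
\int|B|\,d\nu_{t_0}\leq b+q\int\lambda\,d\nu_0+C\sqrt{nq}\Big(\frac1n+\int v\,d\nu_{t_0}\Big).
\]
By \eqref{jensen}, $\int\lambda\,d\nu_0\leq8C_1\int w^{-1}d\nu_0\leq C/\sqrt{nq}$. None of the constants depends on $\nu_{t_0}$. Letting $\nu_{t_0}$ tend to the Dirac measure at $x$, we obtain \eqref{B-bound}.
\end{proof}

\section{Convergence of MCF in a space form}

Besides Theorem A, we use the following theorem of Ni and Wu \cite[Theorem 3.1]{NW}. \emph{A complete Riemannian manifold of dimension $n\geq3$ is compact if its curvature operator is bounded and satisfies ${\rm Rm}\geq\epsilon R\,{\rm Id}>0$ for some constant $\epsilon>0$.}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\theta>0$ so that $2\theta<\varepsilon_0$ and $4C_0\sqrt{2\theta}\leq1$. On $M_0$, \eqref{pinch} gives
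\[
|B|\leq\frac{1-\delta}{\sqrt{n-1}},\qquad Q\leq\varphi+2|B|^2\leq q:=2\theta\delta^2 .
\]
Thus the results of Sections 3--5 apply. It is enough to show that $M_t$ satisfies the pinching condition of Theorem A at some time.

Suppose first that $T=\infty$. Then $c>0$ by Remark \ref{finite}. By \eqref{B-phi}, $\rho\psi\geq nc\varphi\geq\frac12ncQ$. So \eqref{e-Q} gives $\varphi\leq Q\leq qe^{-nct/2}$. Theorem A applies as soon as $\varphi\leq1/n$.

From now on suppose that $T<\infty$. By Theorem \ref{B-estimate}, there is a number $\rho_1>n|c|$, depending on the flow, such that
\[
|B|^2\leq p_1:=\frac{(1-\delta/2)^2}{n-1}\qquad\text{on }\ \Omega=\{t\geq T/2,\ \rho\geq\rho_1\}.
\]
Fix $p_2$ with $p_1<p_2<\frac1{n-1}$. We claim that $\chi=(\varphi-p_2)\rho^{1/8}$ is bounded above.

On $\Omega$ we have $|H|^2\leq2n\rho$. Hence $|\ell|^2\leq8N\leq16G$ and $|\nabla\varphi|^2\leq C\varphi G$. We also have $(1-m)\rho\leq n|c|$ and $\psi\geq\varphi-p_1$. So for small $\varepsilon_0$, \eqref{e-phi} and \eqref{e-rho} give
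\[
\Box\varphi\leq-G-\rho(\varphi-p_1)+2n|c|,\qquad \Box\rho^{1/8}\leq\rho^{1/8}(\rho+|\ell|^2).
\]
At a point of $\Omega$ where $\chi>0$, it follows that
\[
\rho^{-1/8}\,\Box\chi\leq-G+\varphi|\ell|^2+|\ell||\nabla\varphi|-(p_2-p_1)\rho+2n|c|\leq2n|c|-(p_2-p_1)\rho .
\]
This is negative if $\rho_1$ is large enough. Where $\rho\leq\rho_1$ we have $\chi\leq\rho_1^{1/8}$. The maximum principle on $[T/2,T)$ now proves the claim. Hence, for a constant $C_2$ depending on the flow,
\begin{equation}\label{final}
|\Ao|^2\leq p\rho+C_2\rho^{7/8},\qquad p:=\min\{p_2,\varepsilon_0\}<\min\Big\{\frac1{n-1},\frac13\Big\}.
\end{equation}

Since $T<\infty$, $|A|$ is unbounded. Choose $(x_k,t_k)$ with $t_k\to T$ such that $|A|(x_k,t_k)=\max_{M\times[0,t_k]}|A|\to\infty$. Rescale parabolically about $(x_k,t_k)$ by this factor. The curvatures of the ambient spaces then tend to $0$. By the standard derivative estimates and compactness theorem (see \cite{AB,Baker}), a subsequence converges smoothly, in the pointed sense, to a complete connected mean curvature flow $M^\infty_t$, $t\leq0$, in $\mathbb R^{n+d}$. On the limit we have $|A|\leq1$, with equality at the base point at time $0$. By \eqref{final}, the limit satisfies $|\Ao|^2\leq p\rho$, where now $\rho=|H|^2/n$.

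We next show that $H$ does not vanish on $M_0^\infty$. On the limit flow let $U=2\varepsilon_0\rho-|\Ao|^2$. Then $\varepsilon_0\rho\leq U\leq2\varepsilon_0\rho$. We have $|\Ao^H|^2\leq n\varepsilon_0\rho^2$ and $R_0\leq5\varepsilon_0^2\rho^2$. By \eqref{e-rho0} and \eqref{e-A},
\[
\Box U\geq2|\nabla\Ao|^2-\frac{4\varepsilon_0}n|\nabla H|^2+(2\varepsilon_0-10\varepsilon_0^2)\rho^2\geq0 .
\]
Since $U>0$ at the base point, the strong maximum principle gives $U>0$ on $M^\infty_0$.

If $\kappa_1,\dots,\kappa_n$ are the eigenvalues of $A_\beta$, the Cauchy--Schwarz inequality gives $2\kappa_i\kappa_j\geq\frac1{n-1}H_\beta^2-|A_\beta|^2$ for $i\neq j$, as in \cite{Chen}. These products $\kappa_i\kappa_j$ are the eigenvalues of the operator induced by $A_\beta$ on $2$-vectors. By the Gauss equation, the curvature operator is the sum of these operators over $\beta$. Hence on $M_0^\infty$
\[
{\rm Rm}\geq\frac12\Big(\frac{|H|^2}{n-1}-|A|^2\Big){\rm Id}\geq\frac1{2n}\Big(\frac1{n-1}-p\Big)|H|^2\,{\rm Id}>0 .
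\]
Since $R\leq|H|^2$, the theorem of Ni and Wu shows that $M_0^\infty$ is compact.

As $M$ is connected, the rescaled submanifolds $M_{t_k}$ therefore converge to $M_0^\infty$ globally. Consequently
\[
\min_{M_{t_k}}|H|\to\infty,\qquad \limsup_{k\to\infty}\,\max_{M_{t_k}}\frac{|A|^2}{|H|^2}\leq\frac{1+p}n<\min\Big\{\frac1{n-1},\frac4{3n}\Big\}.
\]
So Theorem A applies to $M_{t_k}$ for large $k$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
A direct computation (see \cite{LX2}) gives
\[
\ao+\frac{n-2}{\sqrt{n(n-1)}}|H|\sqrt{\ao}=\rho .
\]
In particular, $\ao\leq\rho$. Put $\xi=|H|\sqrt{\ao}/\rho$. Since $|H|^2\leq n\rho$, we have $\ao/\rho\geq\xi^2/n$, and so
\[
\frac{\xi^2}n+\frac{n-2}{\sqrt{n(n-1)}}\,\xi\leq1 .
\]
This means that $\xi\leq\sqrt{n/(n-1)}$. Now $|\Ao^H|\leq|H||\Ao|$, so \eqref{pinch-sphere} implies both inequalities in \eqref{pinch}.

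If $|\Ao|^2\leq\frac\theta8\ao$, then \eqref{pinch-sphere} holds with $\delta=1/2$. The last assertion follows from
\[
\frac{\ao}\rho=\frac{\xi^2\rho}{|H|^2}\leq\frac32\Big(\frac1n+\frac{nc}{|H|^2}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The Gauss equation gives
\[
{\rm Ric}=\frac{n-1}n\rho g+\frac{n-2}n\Ao^H-\sum_\beta\Ao_\beta^2 .
\]
So the hypothesis says that $\rho>0$ and
\[
Y:=\frac{n-2}n\Ao^H+\frac{\theta\rho}{8n}g\geq\sum_\beta\Ao_\beta^2\geq0 .
\]
Taking traces, we get $|\Ao|^2\leq\tr Y=\theta\rho/8$. Since $Y\geq0$, we also have $\frac{n-2}n|\Ao^H|\leq|Y|\leq\tr Y$. Hence $|\Ao^H|\leq3\theta\rho/8$, and \eqref{pinch} holds with $\delta=1/2$.
\end{proof}

\end{document}
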